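\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dl}{\,d\lambda}
\newcommand{\dvg}{\,dv_\gamma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

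\title{\bf When the Berezin transform detects compactness: the sharp growth--decay threshold for Toeplitz operators on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the Berezin transform of an unbounded symbol must decay to force compactness of its Toeplitz operator on $A^2_\gamma(\B_n)$, for all $n\ge1$ and $\gamma>-1$. Let $\varepsilon\le\omega$ be integrable radial weights of moderate variation. The bounds $|f|\le\omega$ and $|B_\gamma f|\le\varepsilon$ force compactness if and only if $\omega\varepsilon\log^{n-1}(e\omega/\varepsilon)$ vanishes at the boundary, and they force boundedness if and only if this function is bounded. The criterion contains both the Axler--Zheng theorem for a single Toeplitz operator and Looi's counterexample with an $L^1$ symbol. On the disk it gives the sharp inequality $\norm{T_f}^2\le C\norm f_\infty\norm{B_\gamma f}_\infty$. We also construct a radial counterexample.
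\end{abstract}

\section{Introduction}

A Bergman space Toeplitz operator with a bounded symbol is compact exactly when its Berezin transform vanishes at the boundary \cite{AZ,Suarez,MSW}. Looi recently proved that this fails for integrable symbols \cite[Theorem~1.1]{Looi}, answering a question of Bauer and Isralowitz \cite{BI}. A quantitative problem lies between these two results. If the symbol may grow at a given rate, how much decay of the Berezin transform restores compactness?

We find the exact rate. On the disk it is the reciprocal of the growth rate. In dimension $n$ a logarithm to the power $n-1$ intervenes.

Fix $n\ge1$ and $\gamma>-1$, and put $N=n+1+\gamma$. Let $dv_\gamma$ be the probability measure on the unit ball $\B_n\subset\C^n$ with density proportional to $(1-|z|^2)^\gamma$, and let $A^2_\gamma$ be the associated Bergman space. We write
\[
\rho(z)=\frac1{1-|z|^2},\qquad
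\rho(z,w)=\rho(z)\rho(w)|1-\inner zw|^2,\qquad
k_z(w)=\frac{\rho(z)^{-N/2}}{(1-\inner wz)^N}.
\]
The Berezin transform of $f\in L^1(dv_\gamma)$ is $B_\gamma f(z)=\int f|k_z|^2\dvg$. As in \cite{Looi}, we say that $T_f$ is bounded if the form $(h,g)\mapsto\int fh\bar g\dvg$ on holomorphic polynomials is given by a bounded operator $T_f$ on $A^2_\gamma$.

A positive measurable function $\omega$ on $\B_n$ is a \emph{moderate weight} if $\omega(z)\le C\rho(z,w)^C\omega(w)$ for some $C$ and all $z,w$. Constants, powers of $\rho$ and powers of $\log(e\rho)$ are examples.

\begin{theorem}\label{thm:main}
Let $\varepsilon\le\omega$ be moderate weights, and put
\[
\Theta=(\omega\varepsilon)^{1/2}\Big(\log\frac{e\omega}{\varepsilon}\Big)^{(n-1)/2}.
\]
Call $f\in L^1(dv_\gamma)$ admissible if $|f|\le\omega$ and $|B_\gamma f|\le\varepsilon$.
\begin{enumerate}
\item[(a)] If $\Theta$ is bounded and $f$ is admissible, then $T_f$ is bounded and
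\[
\norm{T_f}\le C\sup_{\B_n}\Theta,\qquad
\norm{T_f}_{\rm ess}\le C\limsup_{|z|\to1}\Theta(z).
\]
Here $C$ depends only on $n$, $\gamma$ and the moderation constants.
\item[(b)] Suppose that $\omega$ and $\varepsilon$ are radial and $\omega\in L^1(dv_\gamma)$. If $\Theta$ does not vanish at the boundary, there are a real continuous admissible $f$ and points $a_m$ with $|a_m|\to1$ such that $T_f$ is bounded and
\[
\inf_m\norm{T_fk_{a_m}}>0.
\]
In particular, $T_f$ is not compact. If $\Theta$ is unbounded, there is a real continuous admissible $f$ for which $T_f$ is not bounded.
\end{enumerate}
\end{theorem}

Solving $\Theta\asymp1$ for $\varepsilon$ identifies the critical decay.

\begin{corollary}\label{cor:rate}
Let $\omega\ge1$ be a radial moderate weight in $L^1(dv_\gamma)$, and put
\[
\varepsilon_\omega=\frac1{\omega\log^{n-1}(e\omega)}.
\]
If $|f|\le\omega$ and $B_\gamma f=O(\varepsilon_\omega)$, then $T_f$ is bounded. If moreover $B_\gamma f=o(\varepsilon_\omega)$ at the boundary, then $T_f$ is compact. There is a real $f$ with $|f|\le\omega$ and $|B_\gamma f|\le\varepsilon_\omega$ for which $T_f$ is bounded and not compact.
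\end{corollary}

\subsection*{Relation to earlier work}

The case $\omega=1$ of Corollary~\ref{cor:rate} is the classical criterion for one Toeplitz operator with a bounded symbol. Every choice with $\omega\to\infty$ gives the main theorem of \cite{Looi}, with prescribed growth and optimal decay. For instance, $\omega=\log(e\rho)$ gives a symbol in every $L^p$ with $p<\infty$. Slow growth alone can also be obtained from Looi's construction, by placing the blocks closer to the boundary. The new content of (b) is the optimal decay that accompanies a given growth, and (a) is the matching positive result.

Earlier criteria for unbounded symbols, such as Zorboska's \cite{Zorboska}, assume a $\mathrm{BMO}$ or localization condition. The recent papers \cite{CHZ,LW,MZ} treat local averages and more general spaces, for bounded symbols. We know of no earlier sharp relation between growth and decay. The square root in $\Theta$ is suggested by the Fock space, where Berger and Coburn \cite{BC} related $T_f$ to the heat flow of $f$ at half the time that produces the Berezin transform.

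\subsection*{Further consequences}

Suppose $|f|\le\rho^\alpha$ with $0<\alpha<1+\gamma$, and $|B_\gamma f|\le\rho^{-\alpha}$. Theorem~\ref{thm:main} shows that $T_f$ must be bounded when $n=1$ and need not be bounded when $n\ge2$. For bounded symbols we obtain the optimal modulus in the Axler--Zheng theorem.

\begin{corollary}\label{cor:two}
Uniformly for $0<\eta\le1$,
\[
\sup\{\norm{T_f}:\ \norm f_\infty\le1,\ \norm{B_\gamma f}_\infty\le\eta\}
\asymp\eta^{1/2}\Big(\log\frac e\eta\Big)^{(n-1)/2}.
\]
In particular, $\norm{T_f}^2\le C_\gamma\norm f_\infty\norm{B_\gamma f}_\infty$ on the disk.
\end{corollary}

The radial $L^1$ case is left untreated in \cite{Looi}. A short separate argument settles it, and shows that the boundedness hypothesis of Korenblum and Zhu \cite{KZ} cannot be replaced by any weaker growth bound.

\begin{proposition}\label{prop:radial}
Let $\omega_0$ be any positive function tending to infinity at the boundary. There is a smooth real radial $f\in L^1(dv_\gamma)$ with $|f|\le\omega_0$ such that $T_f$ is bounded and not compact, while $B_\gamma f$ vanishes at the boundary.
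\end{proposition}

\subsection*{Outline of the proofs}

The Berezin transform is a spectral multiplier $b$ of the invariant Laplacian, with exponential decay. At frequency $\tau$, the map $f\mapsto T_f$ multiplies the $L^2$ norm by $b(\tau)^{1/2}$. The decisive frequency is therefore the one at which $b(\tau)\approx\varepsilon/\omega$.

We cut $f$ into pieces of frequency $\tau+O(1)$, each concentrated near a point $a$. The resulting operators act at distance about $\log\tau$ from $a$. To add them, we sort pairs of points by their heights above a boundary point, as in the inequalities of Haagerup and Buchholz on free groups \cite{Haagerup,Buchholz}. Size estimates alone lose a factor $\log\tau$. We remove this loss by a $TT^*$ argument, in which the eigenvalue equation supplies an integration by parts.

For the converse we start from Looi's building block, a derivative of a point mass. We form it with a Ryll--Wojtaszczyk polynomial and localize it in frequency. A further radial derivative removes a peak at the turning point and produces a symbol of the right size.

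\section{Preliminaries}

Let $\varphi_a$ be the involutive automorphism exchanging $0$ and $a$. The operator $U_ah=(h\circ\varphi_a)k_a$ is a self-adjoint unitary, and $U_aT_FU_a=T_{F\circ\varphi_a}$. The measure $d\lambda=\rho^Ndv_\gamma$ is invariant, and $\norm\cdot_2$ denotes its $L^2$ norm. We normalize the invariant distance by $\rho(z,w)=\cosh^2(d(z,w)/2)$, and write $\cB_a$ for the ball of radius one about $a$.

The map $h\mapsto\hat h$, where $\hat h(z)=\inner h{k_z}$, is an isometry of $A^2_\gamma$ into $L^2(d\lambda)$. We have
\[
T_Fh=\int F\hat h\,k_z\dl(z),\qquad
B_\gamma F=\int F(w)\rho(\cdot,w)^{-N}\dl(w),\qquad
\norm{T_F}_{\rm HS}^2=\int(B_\gamma F)\bar F\dl.
\]
Put $R=\sum z_j\partial_j$, $S=R+\bar R$ and $E=R+N$, and let $(x)_k$ be the rising factorial. Evaluation on homogeneous polynomials gives
\begin{equation}\label{eq:Trho}
T_{\rho^{-M}}=(\gamma+1)_M\,(E)_M^{-1}.
\end{equation}
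If $F$ and its derivatives decay faster than every power of $\rho$, integration by parts gives
\begin{equation}\label{eq:ET}
ET_F=T_{(-\bar R+\gamma\rho+1)F},\qquad T_FE=T_{(-R+\gamma\rho+1)F}.
\end{equation}

The Laplace--Beltrami operator of $d$ is $\Delta=\rho^{-1}(\Delta_0-R\bar R)$, where $\Delta_0=\sum\partial_j\bar\partial_j$. The product rule gives
\begin{equation}\label{eq:conj}
\rho^L\Delta(\rho^{-L}\phi)=L(L-n)\phi-\rho^{-1}\big((R+L)(\bar R+L)-\Delta_0\big)\phi.
\end{equation}
It also gives $[\Delta,\rho]=S+(n+1)\rho-1$ and $[\Delta,S]=2\rho\Delta+2\rho^{-1}R\bar R$. Let
\[
\Omega=R\bar R+\tfrac{n-1}2S-|z|^2\Delta_0,\qquad Q=2\Omega-2\Delta-n+1.
\]
On a radial function times a spherical harmonic of bidegree $(j,k)$, the operator $\Omega$ is the scalar $jk+\frac{n-1}2(j+k)$. Hence $Q$ commutes with $\Delta$. Since $\rho^{-1}R\bar R=(\rho-1)\Delta-\frac{n-1}2S+\Omega$, the two commutator formulas yield
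\begin{equation}\label{eq:double}
[\Delta,[\Delta,\rho]]=2(\Delta\rho+\rho\Delta)+(n^2-1)\rho+Q.
\end{equation}

Put $\cL=(-\Delta-n^2/4)^{1/2}$, $s=n/2+i\xi$ and $P_\zeta(z)=\rho(z)^{-1}|1-\inner z\zeta|^{-2}$ for $|\zeta|=1$. Then $\cL^2P_\zeta^s=\xi^2P_\zeta^s$. We use two classical facts. First, the Helgason transform $F\mapsto\int FP_\zeta^s\dl$ is unitary from $L^2(d\lambda)$ onto $L^2(\mathsf p(\xi)\,d\xi\,d\sigma(\zeta))$, where $\xi>0$, $\sigma$ is normalized surface measure, and
\[
\mathsf p(\xi)=c\,|\Gamma(n/2+i\xi)|^4|\Gamma(2i\xi)|^{-2}.
\]
It turns $\cL$ into multiplication by $\xi$ \cite[Chapter~III]{Helgason}. Second, Berezin's formula \cite{UU} states that $B_\gamma P_\zeta^s=b(\xi)P_\zeta^s$, and so $B_\gamma=b(\cL)$, where
\[
b(\xi)=\frac{\Gamma(N-\frac n2+i\xi)\,\Gamma(N-\frac n2-i\xi)}{\Gamma(N)\Gamma(N-n)}.
\]
The function $1/b$ is entire, $b(\xi)\asymp(1+\xi)^{2N-n-1}e^{-\pi\xi}$ for $\xi\ge0$, and $-b'/b\asymp1$ on $[1,\infty)$.

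\begin{lemma}\label{lem:density}
If $g$ is a homogeneous polynomial of degree $k$, the Helgason transform of $g\rho^{-N}$ is $b(\xi)\frac{(s)_k}{(N)_k}g(\zeta)$. Its spectral measure for $\cL$ is $\norm g^2b^2w_k\,d\xi$, where
\[
w_k(\xi)=\frac{|(s)_k|^2}{(N)_k(n)_k}\mathsf p(\xi).
\]
For every $M$ and all $\xi\ge0$,
\[
b(\xi)w_k(\xi)\lesssim(1+\xi)^{2N-1}(k+1)^{-N}\Big(1+\frac{\xi^2}{k+1}\Big)^{-M}.
\]
For $1\le\xi\le2\sqrt k$ we have $b(\xi)w_k(\xi)\asymp\xi^{2N-1}k^{-N}$.
\end{lemma}

\begin{proof}
Polarizing Berezin's formula gives
\[
\int P_\zeta^s(z)(1-\inner zw)^{-N}\dvg(z)=b(\xi)(1-\inner\zeta w)^{-s}.
\]
Comparison of homogeneous parts gives the transform. The spectral measure follows from $\int|g|^2d\sigma=\frac{(N)_k}{(n)_k}\norm g^2$.

By Stirling's formula and the product formula for $\Gamma$,
\[
b(\xi)w_k(\xi)\asymp\xi^{2N-1}(k+1)^{-N}\prod_{l\ge0}\Big(1+\frac{\xi^2}{(k+\frac n2+l)^2}\Big)^{-1}\qquad(\xi\ge1),
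\]
and $bw_k\lesssim(k+1)^{-N}$ for $\xi\le1$. The product is at least $e^{-C\xi^2/(k+1)}$. Grouping $l$ by residues modulo $M$ shows that it is at most $C_M(1+\xi^2/(k+1))^{-M}$.
\end{proof}

For $\tau\ge1$, let $\cM(\tau)$ consist of the even entire functions $\mu$ such that, for every $M$,
\[
|\mu(\xi+iy)|\le C_Me^{-M||\xi|-\tau|}\qquad(\xi\in\mathbb R,\ |y|\le M).
\]
\emph{Membership in this class, and in the classes defined below, always means that the constants are independent of $\tau$ and of the other varying parameters.} The class is preserved by multiplication by $\xi^2/\tau^2$, by $(\tau^2-\xi^2)/\tau$ and, by Stirling's formula, by $b(\tau)/b(\xi)$. For $|t-\tau|\le1$ it contains
\[
\psi_t(\xi)=e^{-(\xi-t)^2}+e^{-(\xi+t)^2}.
\]

\begin{lemma}\label{lem:mult}
Let $\mu\in\cM(\tau)$. For all $k$ and $M$,
\[
\norm{(\mu(\cL)F)\circ\varphi_a}_{H^k(\cB_0)}\lesssim\tau^k\int\rho(a,w)^{-M}\norm F_{L^2(\cB_w)}\dl(w).
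\]
The operator $\mu(\cL)$ has a smooth invariant kernel that is $O(\tau^{C}\rho(z,w)^{-M})$, with $C=C(n)$. All derivatives of the kernel also decay rapidly.
\end{lemma}

\begin{proof}
We use finite propagation speed, as in \cite{CGT}. A contour shift gives $\mu(\xi)=\int\tilde\mu(t)\cos(t\xi)\,dt$ with $|\tilde\mu(t)|\lesssim e^{-M|t|}$. The operator $\cos(t\cL)$ is an $L^2$ contraction and moves supports by at most $|t|$. This proves the case $k=0$. The same bound applies to $\tau^{-2j}\Delta^j\mu(\cL)$, so elliptic regularity and interpolation give all $k$. Sobolev embedding in both variables gives the kernel bounds.
\end{proof}

Thus $\mu(\cL)$ acts on compactly supported distributions and on functions of polynomial growth in $\rho$. By the mean value property, it multiplies any such solution of $\cL^2u=\xi^2u$, $\xi\in\C$, by $\mu(\xi)$.

\section{Four inputs to the estimates}

\subsection{Multiplication by \texorpdfstring{$\rho$}{rho}}

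\begin{lemma}[Shift lemma]\label{lem:shift}
For $\mu\in\cM(\tau)$ there are $\mu_j\in\tau^{-j}\cM(\tau)$, $j=0,1,2$, such that for every compactly supported distribution $G$,
\[
\rho\,\mu(\cL)G=\mu_0(\cL)(\rho G)+\mu_1(\cL)[\Delta,\rho]G+\mu_2(\cL)QG.
\]
\end{lemma}

\begin{proof}
Put
\[
\mu_1=\frac{\mu(\xi+i)-\mu(\xi-i)}{4i\xi},\qquad
\mu_0=\frac{\mu(\xi+i)+\mu(\xi-i)}2+\mu_1,\qquad
\mu_2=\frac{\mu-\mu_0}{4\xi^2+1}.
\]
Because $\mu$ is even, the singularities are removable, and these functions lie in the stated classes.

Let $u=P_\zeta^s$ with $\xi>0$. By \eqref{eq:double},
\[
(\cL^2-(\xi+i)^2)(\cL^2-(\xi-i)^2)(\rho u)=Qu,
\]
and $(\cL^2-\xi^2)Qu=0$. Hence $\rho u$ is a sum of three eigenfunctions of polynomial growth, with parameters $\xi$ and $\xi\pm i$. Checking on each of them gives
\[
\mu(\cL)(\rho u)=\mu_0(\xi)\rho u+\mu_1(\xi)(\cL^2-\xi^2)(\rho u)+\mu_2(\xi)Qu.
\]
Now $(\cL^2-\xi^2)(\rho u)=-[\Delta,\rho]u$. The operator $[\Delta,\rho]$ is antisymmetric and $Q$ is symmetric. Pairing with $G$ shows that the two sides of the asserted identity have the same Helgason transform.
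\end{proof}

\subsection{Blocks of fixed frequency}

Let $\cF(\tau)$ consist of sums of boundedly many functions $\mu(\cL)G$, where $\mu\in\cM(\tau)$, $G\in C_c^\infty(\cB_0)$, and $\norm G_{H^k}\le C_k\tau^k$ for every $k$. Define
\[
\cA(\tau,a)=\{b(\tau)^{-1/2}U_aT_FU_a:\ F\in\cF(\tau)\}.
\]
This class is closed under adjoints, and its elements have Hilbert--Schmidt norm $O(1)$.

We need the infinitesimal action of the automorphism group. Give $\C^{n+1}$, with basis $e_0,\dots,e_n$, the form $[p,p']=p_0\bar p'_0-\sum_{j\ge1}p_j\bar p'_j$, and put $\iota_j=[e_j,e_j]$. Identify $h$ with the homogeneous function $Z_0^{-N}h(Z_1/Z_0,\dots,Z_n/Z_0)$, and set
\[
J(p,p')=-[Z,p']\sum_{j=0}^np_j\frac{\partial}{\partial Z_j}.
\]
For $j,k\ge1$ this means
\[
J(e_0,e_0)=E,\qquad J(e_k,e_0)=-\partial_k,\qquad J(e_0,e_j)=-z_jE,\qquad J(e_k,e_j)=z_j\partial_k.
\]
In particular, $J(p,p')^*=J(p',p)$ on the common domain of the powers of $E$.

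The operator $U_a$ is composition with an involution $g_a\in U(1,n)$ that sends $e_0$ to $\mathbf a=\rho(a)^{1/2}(1,a)$. Therefore $U_aJ(p,p')U_a=J(g_ap,g_ap')$. We put
\[
|p|_a^2=|g_ap|^2=2|[p,\mathbf a]|^2-[p,p],
\]
so that $|[p,p']|\le|p|_a|p'|_a$. Finally, let
\[
\cJ(A)=\sum_{j,k=0}^n\iota_j\iota_k\,J(e_j,e_k)\,A\,J(e_k,e_j).
\]

\begin{lemma}[Stability lemma]\label{lem:stable}
If $A\in\cA(\tau,a)$, then $J(p,p')A$ and $AJ(p,p')$ belong to $\tau|p|_a|p'|_a\,\cA(\tau,a)$. Moreover, $\cJ(A)-\tau^2A\in\tau\cA(\tau,a)$.
\end{lemma}

\begin{proof}
For the first assertion we may take $a=0$. The class $\cF(\tau)$ is preserved by $\rho$, by Lemma~\ref{lem:shift}. It is preserved by $(\Delta+\tau^2)/\tau$, which acts on $\mu$, and by $(R-\bar R)/\tau$, which commutes with $\cL$. Since
\[
S=[\Delta+\tau^2,\rho]-(n+1)\rho+1,
\]
it is also preserved by $S/\tau$. Thus \eqref{eq:ET} gives $EA,AE\in\tau\cA(\tau,0)$.

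Only differential operators were applied to $G$. The same argument, conjugated by $U_c$ for a fixed $c$, therefore applies to $U_cEU_c=J(\mathbf c,\mathbf c)$. Finitely many of these operators span all the $J(p,p')$, and the first assertion follows.

Let $\phi=\rho^NB_\gamma F$. The explicit formulas for the $J(e_j,e_k)$ show that the Berezin transform of $\cJ(T_F)$ is
\[
\rho^{-N-1}\big((R+N)(\bar R+N)-\Delta_0\big)\phi.
\]
By \eqref{eq:conj} and injectivity of the Berezin transform, $\cJ(T_F)=T_{(N(N-n)-\Delta)F}$. This proves the second assertion.
\end{proof}

\subsection{Action on reproducing kernels}

\begin{lemma}\label{lem:row}
Let $A\in\cA(\tau,a)$. For every $M$ and $z$,
\begin{equation}\label{eq:row}
\int|\inner{Ak_z}{k_w}|^2\Big(1+\frac\tau{\rho(a,z)}+\frac\tau{\rho(a,w)}+\frac{\tau^2}{\rho(z,w)}\Big)^M\dl(w)\lesssim\frac1\tau.
\end{equation}
Also $\norm{AU_zh}\lesssim\tau^{-1/2}\norm h$ for polynomials $h$ of degree at most $M$.
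\end{lemma}

\begin{proof}
Let $\mu\in\cM(\tau)$ and $G\in L^2(d\lambda)$. If $g=\sum g_k$ is the homogeneous expansion of a polynomial, the functions $\mu(\cL)(g_k\rho^{-N})$ are orthogonal. Lemma~\ref{lem:density} therefore gives
\[
|\inner{T_{\mu(\cL)G}1}g|^2
\le\norm G_2^2\sum_k\norm{g_k}^2\int|\mu|^2b^2w_k\,d\xi
\lesssim\frac{b(\tau)}\tau\norm G_2^2\sum_k\Big(1+\frac{\tau^2}{k+1}\Big)^{-M}\norm{g_k}^2.
\]
By duality and \eqref{eq:Trho},
\[
\int|T_{\mu(\cL)G}1|^2(1+\tau^2/\rho)^M\dvg\lesssim b(\tau)\tau^{-1}\norm G_2^2.
\]
The support of $G$ played no role, so we may conjugate by $U_z$. This proves \eqref{eq:row} for the first and last terms of the weight.

Since $T_{1_{\cB_0}}$ is diagonal with positive eigenvalues, a polynomial $h$ of degree at most $M$ satisfies
\begin{equation}\label{eq:atom}
U_zh=\int_{\cB_z}\phi(c)k_c\dl(c)\qquad\text{for some $\phi$ with }|\phi|\lesssim\norm h.
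\end{equation}
This gives the last assertion.

For the two remaining terms, take $a=0$. By Lemma~\ref{lem:stable},
\[
A=\tau^{-1}\Big(\sum J(e_j,e_k)A_{jk}+A_*\Big)
\]
with $A_{jk},A_*\in\cA(\tau,0)$. Iteration gives $A=\tau^{-M}\sum X_iA_i$, where each $X_i$ is a product of at most $M$ operators $J(e_j,e_k)$. Since $|e_j|_w^2\lesssim\rho(w)$, we have $X_i^*k_w=U_wh$ with $\deg h\le M$ and $\norm h\lesssim\rho(w)^M$. By \eqref{eq:atom},
\[
\Big(\frac\tau{\rho(w)}\Big)^{2M}|\inner{Ak_z}{k_w}|^2\lesssim\sum_i\int_{\cB_w}|\inner{A_ik_z}{k_c}|^2\dl(c).
\]
The integral of the right side in $w$ is $O(1/\tau)$. In the same way, an expansion $A=\tau^{-M}\sum A_iX_i$ gives $\norm{Ak_z}\lesssim(\rho(z)/\tau)^M\tau^{-1/2}$.
\end{proof}

\subsection{An approximate equation}

We use the Siegel coordinates
\[
y=\frac{1-|z|^2}{|1-z_1|^2},\qquad t=\operatorname{Re}\frac{i(1+z_1)}{1-z_1},\qquad x=\frac{(z_2,\dots,z_n)}{1-z_1}.
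\]
In these coordinates $d\lambda=c\,y^{-n-1}dy\,dt\,dx$ and $\rho(z,a)=q(z,a)/(4y_zy_a)$, where
\[
q(z,a)=(y_z+y_a+|x_z-x_a|^2)^2+(t_z-t_a+2\operatorname{Im}\inner{x_z}{x_a})^2.
\]
It follows that $q(z,w)\lesssim q(z,a)+q(a,w)$ and
\begin{equation}\label{eq:vol}
\lambda\{z:\ y_z\asymp Y,\ q(z,a)\lesssim\ell^2\}\lesssim(\ell/Y)^n.
\end{equation}

Let $o=e_0+e_1$ and $D=J(o,o)$. Then $[o,o]=0$ and $|o|_z^2=2|[o,\mathbf z]|^2=2/y_z$. In the rest of this section and in Section~\ref{sec:sum}, we multiply $k_z$ by the unimodular factor $((1-\bar z_1)/|1-z_1|)^N$, and change $\hat h$ accordingly. Differentiation then gives
\begin{equation}\label{eq:Dk}
Dk_z=2i\,\partial_tk_z,
\end{equation}
where $\partial_t$ acts on the parameter $z$.

\begin{lemma}\label{lem:equation}
If $A\in\cA(\tau,a)$, then
\[
\norm{\tau^2Ak_z-\tfrac14q(z,a)DADk_z}\lesssim\tau^{1/2}\rho(z,a)\Big(\frac{y_z+y_a}{q(z,a)^{1/2}}\Big)^{1/2}.
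\]
\end{lemma}

\begin{proof}
For rank-one maps $\Phi=[\cdot,p']p$ and $\Psi=[\cdot,r']r$ on $\C^{n+1}$, put
\[
\cJ_{\Phi,\Psi}=J(p,r)AJ(r',p'),
\]
and extend linearly in $\Phi$ and antilinearly in $\Psi$. Then $\cJ_{I,I}=\cJ(A)$. The vector $J(r',p')k_z$ equals $U_zh$ with $\deg h\le1$ and $\norm h\lesssim|r'|_z|p'|_z$. Expand $\Phi$ and $\Psi$ in the frame $(g_ze_j)$. Lemmas~\ref{lem:stable} and~\ref{lem:row} then give
\[
\norm{\cJ_{\Phi,\Psi}k_z}\lesssim\tau^{1/2}\norm\Phi\norm\Psi,
\]
where maps are normed from $|\cdot|_z$ to $|\cdot|_a$.

Choose
\[
\kappa=\frac{[\mathbf z,\mathbf a]}{[\mathbf z,o][o,\mathbf a]},\qquad\Phi=\kappa[\cdot,o]o.
\]
Then $|\kappa|^2=q(z,a)/4$ and $\cJ_{\Phi,\Phi}=|\kappa|^2DAD$. Put $m=|\kappa|/y_z$ and $m'=|\kappa|/y_a$. We have $m,m'\ge\frac12$, $mm'=\rho(z,a)$ and $\norm\Phi\le2(mm')^{1/2}$.

The vector $u=\mathbf a-\bar\kappa[\mathbf a,o]o$ satisfies $[\mathbf z,u]=0$, so $|u|_z^2=-[u,u]\le2m'$. For $r=p-\Phi p$ we have $[r,\mathbf a]=[p,u]$ and
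\[
-[r,r]=-[p,p]+2\operatorname{Re}\kappa\,|[p,o]|^2\le(1+4m)|p|_z^2.
\]
Hence $\norm{I-\Phi}^2\le1+4m+4m'$, and
\[
\norm{(\cJ_{I,I}-\cJ_{\Phi,\Phi})k_z}\lesssim\tau^{1/2}mm'(m^{-1/2}+m'^{-1/2}).
\]
Finally, $\norm{(\cJ(A)-\tau^2A)k_z}\lesssim\tau^{1/2}$, which obeys the same bound.
\end{proof}

\section{Boundedness and compactness}\label{sec:sum}

\subsection{Adding the blocks}

\begin{proposition}\label{prop:sum}
Let $\tau\ge1$, and let $(A_a)_{a\in V}$ be a measurable family with $A_a\in\cA(\tau_a,a)$ and $\tau\le\tau_a\le2\tau$. Put
\[
V_s=\{z:\ \rho(z,a)<2^{s+2}\tau\text{ for some }a\in V\}.
\]
Then
\[
\int_V|\inner{A_ah}g|\dl(a)\lesssim\tau^{(n-1)/2}\sum_{s\ge0}2^{-s}\norm{1_{V_s}\hat h}_2\norm{1_{V_s}\hat g}_2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition.}
Let $M=n+3$. By \eqref{eq:Trho} and Lemma~\ref{lem:stable},
\[
A_a=T_{(\tau/\rho(a,\cdot))^M}\,A'_a\,T_{(\tau/\rho(a,\cdot))^M}\qquad\text{with }A'_a\in\cA(\tau_a,a).
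\]
Choose a smooth $\chi\ge0$, supported in $[\frac12,2]$, with $\sum_{\alpha\in2^{\mathbb Z}}\alpha^{-M}\chi(r/\alpha)=r^{-M}$ for $r>0$. Then $\inner{A_ah}g$ is the sum over dyadic $\alpha,\beta$ of
\[
(\alpha\beta)^{-M}\iint\chi\Big(\frac{\rho(a,z)}{\alpha\tau}\Big)\chi\Big(\frac{\rho(a,w)}{\beta\tau}\Big)\inner{A'_ak_z}{k_w}\,\hat h(z)\overline{\hat g(w)}\dl(z)\dl(w).
\]
We further restrict $y_a$, $y_z$ and $y_w$ to dyadic intervals $[Y,2Y)$, $[Y_1,2Y_1)$ and $[Y_2,2Y_2)$. By passing to adjoints, it suffices to treat $Y_2\le Y_1$.

Fix these five parameters. Let $\chi_a(z)$ be the full cutoff in $z$, and let $\Sigma_a$ and $\Sigma'_a$ be the sets where the cutoffs in $z$ and in $w$ are nonzero. All integrals in $a$ below are over $\{a\in V:Y\le y_a<2Y\}$. Let $I$ be the integral in $a$ of the modulus of the restricted double integral, without the factor $(\alpha\beta)^{-M}$. Let $H_1$ and $H_2$ be the $L^2$ norms of $\hat h$ on $\bigcup_a\Sigma_a$ and of $\hat g$ on $\bigcup_a\Sigma'_a$.

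\step{Step 2: geometry.}
Put
\[
\ell^2=\alpha\tau YY_1,\qquad m=\frac\ell{Y_1},\qquad m'=\frac\ell Y,\qquad\theta=\frac{\beta\tau Y_2}Y,\qquad\delta=m^{-1/2}+m'^{-1/2}.
\]
For $z\in\Sigma_a$ and $w\in\Sigma'_a$ we have $q(z,a)\asymp\ell^2$ and $q(w,a)\asymp\theta Y^2$. Thus nonzero pieces have $m,m',\theta\gtrsim1$, and $mm'=\alpha\tau$. By \eqref{eq:vol},
\begin{equation}\label{eq:counts}
\lambda(\Sigma_a)\lesssim m^n,\qquad
\lambda\{a':\Sigma_{a'}\cap\Sigma_a\ne\varnothing\}\lesssim m'^n,\qquad
\lambda\{a:w\in\Sigma'_a\}\lesssim\theta^{n/2}.
\end{equation}
Since $Y_2\le Y_1$,
\[
\rho(z,w)\lesssim\frac{\ell^2+\theta Y^2}{Y_1Y_2}\le\frac{(\alpha+\beta)\beta\tau^2}\theta.
\]
Define
\[
L_+=1+\alpha+\beta,\qquad L_-=1+\frac1\alpha+\frac1\beta+\frac\theta{(\alpha+\beta)\beta}.
\]
On $\Sigma_a\times\Sigma'_a$, the expression in parentheses in \eqref{eq:row} is $\gtrsim L_-$.

Let $X_a\phi=\int\chi_a(z)\phi(z)A'_ak_z\dl(z)$. The Cauchy--Schwarz inequality and \eqref{eq:counts} give
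\begin{equation}\label{eq:IZ}
I^2\lesssim\theta^{n/2}H_2^2\,\mathcal I,\qquad
\mathcal I=\int\!\!\int_{\Sigma'_a}|\inner{X_a\hat h}{k_w}|^2\dl(w)\dl(a).
\end{equation}
For every $M'$, Lemma~\ref{lem:row} bounds the inner integral by $Cm^n\tau^{-1}L_-^{-M'}\norm{1_{\Sigma_a}\hat h}_2^2$. Hence
\begin{equation}\label{eq:size}
\mathcal I\lesssim\alpha^n\tau^{n-1}L_-^{-M'}H_1^2.
\end{equation}

\step{Step 3: oscillation.}
We claim that also
\begin{equation}\label{eq:gain}
\mathcal I\lesssim\alpha^n\tau^{n-1}L_+\,\delta^{1/18}H_1^2.
\end{equation}
Put $\mathcal K_a(z,z')=\inner{A'_ak_z}{A'_ak_{z'}}$, so that $|\mathcal K_a|\lesssim1/\tau$. Then
\begin{equation}\label{eq:HS}
\norm{X_aX_{a'}^*}_{\rm HS}^2=\iint\Xi\,\mathcal K_a\overline{\mathcal K_{a'}}\dl(z)\dl(z'),\qquad
\Xi=(\chi_a\chi_{a'})(z)\,(\chi_a\chi_{a'})(z').
\end{equation}
Let $q_a=q(\cdot,a)/\ell^2$, which is comparable to one on $\Sigma_a$, and set
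\[
\mathcal G_a(z,z')=\frac\ell{2\tau_a^2}\inner{DA'_ak_z}{A'_ak_{z'}}=\frac\ell{2\tau_a^2}\inner{A'_ak_z}{DA'_ak_{z'}}.
\]
Lemmas~\ref{lem:stable} and~\ref{lem:row} give $|\mathcal G_a|\lesssim m'/\tau^2\lesssim\alpha\delta/\tau$. Write $t=t_z$ and $t'=t_{z'}$. On $\Sigma_a\times\Sigma_a$, Lemma~\ref{lem:equation} and \eqref{eq:Dk} give
\[
\frac{\mathcal K_a}{q_a(z)}=i\ell\,\partial_t\mathcal G_a+O\Big(\frac{\alpha\delta}\tau\Big),\qquad
\frac{\mathcal K_a}{q_a(z')}=-i\ell\,\partial_{t'}\mathcal G_a+O\Big(\frac{\alpha\delta}\tau\Big).
\]
In particular, $\ell\partial_t\mathcal G_a$ and $\ell\partial_{t'}\mathcal G_a$ are $O(L_+/\tau)$. With
\[
\mathcal D=\frac1{q_a(z)q_{a'}(z')}-\frac1{q_a(z')q_{a'}(z)},
\]
we obtain, where $\Xi\ne0$,
\[
\mathcal D\,\mathcal K_a\overline{\mathcal K_{a'}}
=\ell^2\Big(\partial_{t'}\big(\mathcal G_a\,\partial_t\overline{\mathcal G_{a'}}\big)-\partial_t\big(\mathcal G_a\,\partial_{t'}\overline{\mathcal G_{a'}}\big)\Big)+O(L_+^2\delta\tau^{-2}).
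\]

Let $\eta=\delta^{4/9}$, and let $\chi_1$ be a smooth function equal to zero on $[-1,1]$ and to one outside $[-2,2]$. The function $\Xi\,\chi_1(\mathcal D/\eta)/\mathcal D$ and its derivatives $\ell\partial_t$, $\ell\partial_{t'}$ are $O(\eta^{-2})$. Multiply the last display by this function and integrate by parts. It follows that the part of \eqref{eq:HS} carrying the factor $\chi_1(\mathcal D/\eta)$ is
\[
O(m^{2n}\tau^{-2}L_+^2\delta\eta^{-2}).
\]

The remaining part lives where
\[
|q_a(z')q_{a'}(z)-q_a(z)q_{a'}(z')|\lesssim\eta.
\]
The expression on the left is a quadratic polynomial in $t/\ell$ with leading coefficient $q_a(z')-q_{a'}(z')$. Up to sign, this coefficient is a monic quadratic polynomial in $t_{a'}/\ell$. It therefore exceeds $\eta^{1/2}$ in modulus outside a set of $t_{a'}/\ell$ of length $O(\eta^{1/4})$. When it does, the inequality confines $t/\ell$ to a set of length $O(\eta^{1/4})$. For fixed $a$, the relevant triples $(a',z,z')$ thus have measure $O(\eta^{1/4}m'^nm^{2n})$.

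Since $\eta^{1/4}=\delta\eta^{-2}=\delta^{1/9}$, the two parts together give
\[
\int\norm{X_aX_{a'}^*}_{\rm HS}^2\dl(a')\lesssim m'^nm^{2n}\tau^{-2}L_+^2\delta^{1/9}.
\]
By \eqref{eq:counts} and the Cauchy--Schwarz inequality,
\[
\sup_a\int\norm{X_aX_{a'}^*}\dl(a')\lesssim(mm')^n\tau^{-1}L_+\delta^{1/18}.
\]
By Schur's test, this supremum bounds the squared norm of the map $\phi\mapsto(X_a\phi)_a$ into $L^2(d\lambda;A^2_\gamma)$. This proves \eqref{eq:gain}.

\step{Step 4: conclusion.}
Insert the geometric mean of \eqref{eq:size} and \eqref{eq:gain} into \eqref{eq:IZ}. We have $\theta\le L_-L_+^2$ and $(\alpha\beta)^{-1}\lesssim L_-^2/L_+$. Taking $M'$ large gives
\[
(\alpha\beta)^{-M}I\lesssim\tau^{(n-1)/2}L_+^{-2}L_-^{-1}\delta^{1/72}H_1H_2.
\]
Fix $\alpha,\beta,\theta,m$, and let $2^s\le L_+<2^{s+1}$. The ratios $Y_1/Y$ and $Y_2/Y$ are then fixed, so the sum of $H_1H_2$ over $Y$ is at most $\norm{1_{V_s}\hat h}_2\norm{1_{V_s}\hat g}_2$. Next, $m$ runs through a geometric progression with $m\gtrsim1$ and $\alpha\tau/m\gtrsim1$. Hence $\sum_m\delta^{1/72}\lesssim1$. Finally, there are $O((1+s+s')^3)$ triples $(\alpha,\beta,\theta)$ with $L_+\asymp2^s$ and $L_-\asymp2^{s'}$. Summation over them completes the proof.
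\end{proof}

\subsection{Proof of the upper bounds}

Define $\nu(a)\ge1$ by $b(\nu(a))=b(1)\varepsilon(a)/\omega(a)$. Since $-b'/b\asymp1$ and the weights are moderate,
\begin{equation}\label{eq:nu}
\nu\asymp\log(e\omega/\varepsilon),\qquad|\nu(a)-\nu(a')|\lesssim1+\log\rho(a,a').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{Frequency decomposition.}
A Gaussian integration gives
\[
1=\sqrt{2/\pi}\int_0^\infty\psi_t^2\,dt-\tfrac14\psi_0^2.
\]
Let $h,g$ be polynomials and $u=h\bar g\rho^{-N}$. By \eqref{eq:conj}, $\Delta^ku=O(\rho^{-N})$ for all $k$. Every $\mu\in\cM(\tau)$ can be written as $\tau^{-2}\xi^2\mu+\tau^{-1}\mu'$ with $\mu'\in\cM(\tau)$. Iterating this identity and using Lemma~\ref{lem:mult}, we see that $\sup\rho^N|\psi_t^2(\cL)u|$ decays faster than every power of $t$. Fubini's theorem therefore gives
\begin{equation}\label{eq:reconstruct}
\int fh\bar g\dvg=\sqrt{2/\pi}\int_0^\infty I_t\,dt-\tfrac14I_0,\qquad
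I_t=\int\psi_t(\cL)f\cdot\psi_t(\cL)u\dl.
\end{equation}
Since $f\in L^1(dv_\gamma)$, Fubini's theorem also gives $\psi_t(\cL)f=(\psi_t/b)(\cL)B_\gamma f$.

Choose a radial $\vartheta\in C_c^\infty(\cB_0)$ with $\int\vartheta\dl=1$, and put $G_{t,a}=\vartheta\cdot(\psi_t(\cL)f)\circ\varphi_a$. Lemma~\ref{lem:mult}, applied to both expressions for $\psi_t(\cL)f$, yields
\[
\norm{G_{t,a}}_{H^k}\lesssim(1+t)^k\min\{\omega(a),\ \varepsilon(a)/b(1+t)\}.
\]
Since $\int\vartheta(\varphi_a(z))\dl(a)=1$, it follows that
\[
I_t=\int c(t,a)\inner{A_{t,a}h}g\dl(a),\qquad A_{t,a}\in\cA(1+t,a),
\]
where, for some $c_0>0$,
\[
c(t,a)=b(1+t)^{1/2}\min\{\omega(a),\ \varepsilon(a)/b(1+t)\}\lesssim(\omega(a)\varepsilon(a))^{1/2}e^{-c_0|t-\nu(a)|}.
\]

\step{Summation over frequencies.}
We claim that for every measurable $V$ and every $t_0\in[0,1)$,
\begin{equation}\label{eq:claim}
\sum_{j\ge0}\int_Vc(t_0+j,a)\,|\inner{A_{t_0+j,a}h}g|\dl(a)\lesssim\sup_V\Theta\cdot\norm h\norm g.
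\end{equation}
Write $j=\lfloor\nu(a)\rfloor+i$ and fix $i\in\mathbb Z$. Put $\tau_a=1+t_0+j$, for those $a$ with $j\ge0$. Then
\[
c(t_0+j,a)\,\tau_a^{(n-1)/2}\lesssim e^{-c_0|i|/2}\,\Theta(a).
\]
For each dyadic $\tau\ge1$, apply Proposition~\ref{prop:sum} to $\{a\in V:\tau\le\tau_a<2\tau\}$, and call the resulting sets $V_{\tau,s}$. If $V_{\tau,s}$ meets $V_{\tau',s}$ and $\tau'\ge4\tau$, then \eqref{eq:nu} gives $\tau'\lesssim1+s+\log\tau'$, and so $\tau'\lesssim1+s$. For fixed $s$, these sets therefore overlap at most $C(1+s)$ times. The Cauchy--Schwarz inequality in $\tau$, followed by summation in $s$ and $i$, proves \eqref{eq:claim}.

Taking $V=\B_n$ and using \eqref{eq:reconstruct} proves the norm bound. The contribution of $|a|\le r<1$ to \eqref{eq:reconstruct} converges in Hilbert--Schmidt norm, because $c(t,a)\le\omega(a)b(1+t)^{1/2}$. It is therefore compact. Taking $V=\{|a|>r\}$ and letting $r\to1$ proves the essential norm bound.
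\end{proof}

\section{Sharpness of the threshold}

\subsection{A test for large values on reproducing kernels}

\begin{lemma}\label{lem:test}
Let $W\ne0$ be a polynomial, and suppose that $T_f$ is bounded and
\[
\Big|\int f|z|^{2j}\overline W\dvg\Big|\ge I\norm W\qquad(0\le j\le j_0).
\]
Then $\norm{T_fk_a}\gtrsim(j_0+1)^{(N-n)/2}I$ for some $a$ with $\rho(a)=j_0+2$.
\end{lemma}

\begin{proof}
Let $h$ run through an orthonormal basis of the homogeneous polynomials of degree $j$. Then $\sum|h|^2=\frac{(N)_j}{j!}|z|^{2j}$, and hence
\begin{equation}\label{eq:trace}
\sum_h\inner{T_fh}{Wh}=\frac{(N)_j}{j!}\int f|z|^{2j}\overline W\dvg,\qquad
\sum_h\norm{Wh}^2\le\frac{(N)_j}{j!}\norm W^2.
\end{equation}
Thus $\sum_h\norm{T_fh}^2\ge\frac{(N)_j}{j!}I^2$ for $j\le j_0$. By orthogonality on spheres, the mean of $\norm{T_fk_a}^2$ over $\rho(a)=j_0+2$ is at least
\[
(j_0+2)^{-N}\sum_{j\le j_0}|a|^{2j}\frac{(N)_j^2}{(n)_j\,j!}\,I^2\gtrsim(j_0+1)^{N-n}I^2.\qedhere
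\]
\end{proof}

\subsection{Extremal blocks}

Ryll and Wojtaszczyk \cite{RW} proved that for every $K$ there is a homogeneous polynomial $W$ of degree $K$ with $\sup_{|\zeta|=1}|W(\zeta)|=1$ and $\int|W|^2d\sigma\ge c_n>0$.

\begin{lemma}\label{lem:extremal}
Let $\tau\ge1$, let $K\ge\tau^2$ be an integer, and let $W$ be as above. Put $\rho_0=K/\tau$. There is a smooth $f$ with $f(e^{i\theta}z)=e^{iK\theta}f(z)$ such that, for every $M$,
\begin{equation}\label{eq:blocksize}
|f|+\frac{|B_\gamma f|}{b(\tau)}\lesssim\Big(\frac\rho{\rho_0}+\frac{\rho_0}\rho\Big)^{-M}.
\end{equation}
Moreover, there is an integer $j_0\ge0$ with $j_0+1\asymp K/\tau^2$ such that
\begin{equation}\label{eq:moments}
\Big|\int f|z|^{2j}\overline W\dvg\Big|\gtrsim b(\tau)^{1/2}\tau^{(n-1)/2}(j_0+1)^{-(N-n)/2}\norm W\qquad(0\le j\le j_0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: localizing a derivative of a point mass.}
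Let $\delta_W$ be the distribution $\phi\mapsto(N)_K^{-1}(W(\bar\partial)\phi)(0)$. Its Helgason transform is $\frac{(s)_K}{(N)_K}W(\zeta)$. For $\mu\in\cM(\tau)$ define
\[
F_\mu=C_0^{-1}\mu(\cL)\delta_W,\qquad C_0^2=\frac{\norm W^2\tau^{2N-1}}{K^Nb(\tau)\rho_0^n}.
\]
Lemma~\ref{lem:density} gives $\norm{F_\mu}_2^2\lesssim\rho_0^n$.

By $U(n)$-equivariance, $F_\mu=\phi(r)W(z/|z|)$ with $r=d(0,z)$. On functions of this form, $\Delta$ acts by $\phi\mapsto\phi''+\mathsf h\phi'-\mathsf V\phi$, where
\[
\mathsf h=\coth r+(n-1)\coth\frac r2,\qquad
\mathsf V=\frac{K^2}{4\rho(\rho-1)}+\frac{(n-1)K}{2(\rho-1)}.
\]

\step{Step 2: weighted $L^2$ bounds.}
Put $\upsilon=\rho/\rho_0$. We claim that for every $M\in\mathbb Z$,
\begin{equation}\label{eq:weighted}
\norm{\upsilon^MF_\mu}_2^2\lesssim\rho_0^n,\qquad\norm{\nabla(\upsilon^MF_\mu)}_2^2\lesssim\tau^2\rho_0^n.
\end{equation}
For each $M$, the first bound for all $\mu$ implies the second. Indeed, $|\nabla\rho|\le\rho$ and
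\[
\norm{\nabla(\upsilon^MF)}_2^2=-\operatorname{Re}\int\upsilon^{2M}\bar F\Delta F\dl+\norm{F\nabla\upsilon^M}_2^2.
\]
The definition of $\delta_W$ gives
\[
\rho\delta_W=\delta_W,\qquad[\Delta,\rho]\delta_W=-(K+n)\delta_W,\qquad Q\delta_W=\big((n-1)(K-1)-2\Delta\big)\delta_W.
\]
Since $K\ge\tau^2$, Lemma~\ref{lem:shift} shows that $\upsilon F_\mu=F_{\mu'}$ for some $\mu'\in\cM(\tau)$. This proves \eqref{eq:weighted} for $M\ge0$. Since $\mathsf V\ge\tau^2/(4\upsilon^2)$, the second bound for $M$ implies the first for $M-1$. Downward induction proves the claim.

\step{Step 3: a pointwise bound for the radial derivative.}
We show that for every $M\in\mathbb Z$,
\begin{equation}\label{eq:pointwise}
\upsilon^M\big(|F_\mu|+|\partial_rF_\mu|\big)\lesssim\tau.
\end{equation}
On $r\le1$, elliptic regularity and \eqref{eq:weighted} bound the $C^1$ norm of $F_\mu$ by $C_M\tau^{C}\rho_0^{-M}$ for every $M$. This suffices there, because $\tau\le\rho_0$.

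On $r\ge1$ we have $d\lambda\asymp\rho^n\,dr\,d\sigma$, so \eqref{eq:weighted} gives
\[
\int_1^\infty\upsilon^M\big(\tau^2|\phi|^2+|\phi'|^2+\mathsf V|\phi|^2\big)\,dr\lesssim\tau^2,
\qquad\text{and hence}\qquad\sup_{r\ge1}\upsilon^M|\phi|^2\lesssim\tau.
\]
Moreover,
\[
\phi''+\mathsf h\phi'+(\tau^2-\mathsf V)\phi=\tau\phi_1,
\]
where $\phi_1$ comes from another multiplier in $\cM(\tau)$ and obeys the same bounds. The equation has real coefficients, so we may treat real and imaginary parts separately. Consider the Sonin-type energy
\[
\mathcal E=\phi'^2+(\tau^2-\mathsf V)\phi^2,\qquad
\mathcal E'=2\phi'(\tau\phi_1-\mathsf h\phi')-\mathsf V'\phi^2.
\]
Since $\mathsf h\lesssim1$ and $|\mathsf V'|\lesssim\mathsf V$, we have $\int_1^\infty\upsilon^M(|\mathcal E|+|\mathcal E'|)\,dr\lesssim\tau^2$. Thus $\upsilon^M|\mathcal E|\lesssim\tau^2$.

The function $\upsilon^M\phi'^2$ tends to zero at infinity and is already controlled at $r=1$. At a positive interior maximum, $|\phi''|\lesssim|\phi'|$. The identity
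\[
\phi'^2=\mathcal E+\phi\phi''-\phi(\tau\phi_1-\mathsf h\phi')
\]
then gives $\upsilon^M\phi'^2\lesssim\tau^2$ at that point. This proves \eqref{eq:pointwise}.

\step{Step 4: the symbol.}
Take $\mu=b(\tau)\psi_\tau/b$, and put
\[
f=K^{-1}(-S+2\gamma\rho+2)F_\mu.
\]
By \eqref{eq:ET}, $T_f=K^{-1}(ET_{F_\mu}+T_{F_\mu}E)$. Taking Berezin transforms gives
\[
B_\gamma f=K^{-1}(S+2N\rho)B_\gamma F_\mu=b(\tau)K^{-1}(S+2N\rho)F_{\psi_\tau}.
\]
Since $S=\sinh r\,\partial_r$, estimate \eqref{eq:pointwise} implies \eqref{eq:blocksize}.

\step{Step 5: the moments.}
By \eqref{eq:conj},
\[
W\rho^{-L-1}=\frac{(L-n/2)^2+\cL^2}{L(L+K)}\,(W\rho^{-L}).
\]
Expanding $|z|^{2j}=(1-\rho^{-1})^j$, we find $|z|^{2j}W\rho^{-N}=\pi_j(\cL)(W\rho^{-N})$, where
\[
\pi_j(\xi)=\sum_{l=0}^j(-1)^l\binom jl\prod_{i=0}^{l-1}\frac{(N+i-n/2)^2+\xi^2}{(N+i)(N+i+K)}.
\]
Let $0<\eta\le\frac12$ and $j\le j_0:=\lfloor\eta K/(N\tau^2)\rfloor$. The $l$th term has modulus at most
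\[
\prod_{i=1}^l\frac{Nj}K\Big(1+\frac{\xi^2}{i^2}\Big)\le\eta^l\prod_{i\ge1}\Big(1+\frac{\xi^2}{\tau^2i^2}\Big)\le\eta^le^{\pi\xi/\tau}.
\]
Thus $|\pi_j(\xi)-1|\le2\eta e^{\pi\xi/\tau}$. Since $\mu>0$ on the real line, Lemma~\ref{lem:density} shows that, for a small fixed $\eta$,
\[
\int F_\mu|z|^{2j}\overline W\dvg=\frac{\norm W^2}{C_0}\int_0^\infty\mu\,\pi_j\,b\,w_K\,d\xi\gtrsim\frac{\norm W^2\tau^{2N-1}}{C_0K^N}.
\]
The right side equals $b(\tau)^{1/2}\tau^{(n-1)/2}(\tau^2/K)^{(N-n)/2}\norm W$. By \eqref{eq:trace}, replacing $F_\mu$ by $f$ multiplies the left side by $(K+2j+2N)/K\ge1$. This proves \eqref{eq:moments}.
\end{proof}

\subsection{Construction of the symbol}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $|z_m|\to1$, and put $\rho_m=\rho(z_m)$, $\tau_m=\nu(z_m)$ and $K_m=\lceil\tau_m\rho_m\rceil$. By \eqref{eq:nu}, $\tau_m\lesssim1+\log\rho_m$, so $K_m/\tau_m^2\to\infty$. After passing to a subsequence, we may assume that $K_m\ge\tau_m^2$, $K_{m+1}>K_m$ and $\rho_{m+1}\ge2\rho_m$. Let $f_m$ and $W_m$ be supplied by Lemma~\ref{lem:extremal}, and set
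\[
f=c\sum_m\omega(z_m)\operatorname{Re}f_m.
\]
We have $\omega(z_m)b(\tau_m)=b(1)\varepsilon(z_m)$. Since the weights are radial and moderate, both $\omega(z_m)/\omega$ and $\varepsilon(z_m)/\varepsilon$ are $O((\rho/\rho_m+\rho_m/\rho)^C)$. Hence \eqref{eq:blocksize} shows that the series converges locally uniformly and in $L^1(dv_\gamma)$. It also shows that $f$ is admissible if $c>0$ is small.

By rotation invariance, only $f_m$ contributes to $\int f|z|^{2j}\overline{W_m}\dvg$. If $T_f$ is bounded, then \eqref{eq:moments} and Lemma~\ref{lem:test} give points $a_m$ with $\rho(a_m)\asymp K_m/\tau_m^2\to\infty$ and
\begin{equation}\label{eq:lower}
\norm{T_fk_{a_m}}\gtrsim\omega(z_m)b(\tau_m)^{1/2}\tau_m^{(n-1)/2}\asymp\Theta(z_m).
\end{equation}

If $\Theta$ is unbounded, choose $z_m$ with $\Theta(z_m)\to\infty$. Then \eqref{eq:lower} shows that $T_f$ cannot be bounded.

If $\Theta$ does not vanish at the boundary, first divide both weights by $\max\{1,\Theta\}$. The new weights are radial and moderate, and $\Theta$ is replaced by $\min\{1,\Theta\}$. Choose $z_m$ with $\inf_m\Theta(z_m)>0$. Part (a) shows that $T_f$ is bounded, and \eqref{eq:lower} gives the required lower bound. Since $k_{a_m}\to0$ weakly, $T_f$ is not compact.
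\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
For $\varepsilon=\varepsilon_\omega$ we have $\Theta\asymp1$. This gives the first and last assertions. Suppose that $B_\gamma f=o(\varepsilon_\omega)$. After scaling, we may assume that $f\ne0$ and $|B_\gamma f|\le\varepsilon_\omega$. The function
\[
\kappa(z)=\sup_w\frac{|B_\gamma f(w)|}{\varepsilon_\omega(w)\rho(z,w)}
\]
is a moderate weight, is at most one, and vanishes at the boundary. With $\varepsilon=\kappa\varepsilon_\omega$, the symbol $f$ is admissible and $\Theta^2\lesssim\kappa\log^{n-1}(e/\kappa)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The upper bound is Theorem~\ref{thm:main}(a) with constant weights. For the lower bound, apply Lemmas~\ref{lem:extremal} and~\ref{lem:test} with $b(\tau)=b(1)\eta$ and $K=\lceil\tau^2\rceil$, and multiply the symbol by a small constant.
\end{proof}

\section{Radial symbols}

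Unbounded oscillating radial symbols were studied by Grudsky and Vasilevski \cite{GV}. The imaginary powers of $\rho$ used below also appear in \cite{LooiRadial}, for a different purpose.

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
We may assume that $\omega_0\le\log(e\rho)$. For radial $\phi$, the eigenvalue $\lambda_k(\phi)$ of $T_\phi$ in degree $k$ is the mean of $\phi$ when $1/\rho$ has the beta distribution with parameters $\gamma+1$ and $k+n$. As $k\to\infty$, the variable $(k+1)/\rho$ converges in law to a gamma variable of shape $\gamma+1$. Also,
\[
B_\gamma\phi(z)=\sum_k\lambda_k(\phi)\,\rho(z)^{-N}\frac{(N)_k}{k!}|z|^{2k}.
\]
Under these probability weights, $(k+1)/\rho(z)$ converges in law, as $|z|\to1$, to a gamma variable of shape $N$.

Fix $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$ and $\chi=1$ on an interval. For $\tau,L>0$ put
\[
\phi_{\tau,L}=\chi\Big(\frac{\log\rho}L\Big)\operatorname{Re}(c_\tau\rho^{i\tau}),\qquad c_\tau=\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+1-i\tau)}.
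\]
Fix $\tau$ and let $L\to\infty$. The two limit laws give
\begin{equation}\label{eq:radial}
\sup_k\Big|\lambda_k(\phi_{\tau,L})-\chi\Big(\frac{\log(k+1)}L\Big)\cos(\tau\log(k+1))\Big|\longrightarrow0
\end{equation}
and
\[
\limsup_{L\to\infty}\norm{B_\gamma\phi_{\tau,L}}_\infty\le\frac{|\Gamma(N+i\tau)|}{\Gamma(N)}.
\]
Here the cutoff is asymptotically constant on bounded ranges of $\log\rho$ or $\log(k+1)$. For bounded $k$ or $\rho(z)$, all the terms tend to zero.

Choose $\tau_m\ge1$ so that the last quotient is less than $2^{-m}$. Then choose $L_m\ge2L_{m-1}$ so large that, for $\phi_m=\phi_{\tau_m,L_m}$, the following conditions hold:
\begin{itemize}
\item the supremum in \eqref{eq:radial} is less than $2^{-m-2}$;
\item $\norm{B_\gamma\phi_m}_\infty<2^{-m}$;
\item $\omega_0\ge|c_{\tau_m}|$ on the support of $\phi_m$;
\item the main term in \eqref{eq:radial} exceeds $3/4$ for some $k$.
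\end{itemize}
The supports are disjoint, so $f=\sum\phi_m$ is smooth and $|f|\le\omega_0$. Its eigenvalues have modulus at most $5/4$, and infinitely many exceed $1/2$. Thus $T_f$ is bounded and not compact. Finally, $B_\gamma f=\sum B_\gamma\phi_m$ is a uniformly convergent sum of functions that vanish at the boundary.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The proof of Theorem~\ref{thm:main}(a) uses the majorants only through Lemma~\ref{lem:mult}. The pointwise bounds may therefore be replaced by $\norm f_{L^2(\cB_a)}\le\omega(a)$ and $\norm{B_\gamma f}_{L^2(\cB_a)}\le\varepsilon(a)$. Part (b) shows that the threshold is the same under either form of the hypothesis.
\end{remark}

\begin{remark}
Part (a) allows nonradial weights, but necessity is proved only for radial ones. The symbols that attain the threshold in part (b) are not radial, and Proposition~\ref{prop:radial} makes no claim about the optimal decay among radial symbols.
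\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AZ} S. Axler and D. Zheng, Compact operators via the Berezin transform, \emph{Indiana Univ. Math. J.} 47 (1998), 387--400.

\bibitem{BI} W. Bauer and J. Isralowitz, Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$, \emph{J. Funct. Anal.} 263 (2012), 1323--1355.

\bibitem{BC} C. A. Berger and L. A. Coburn, Heat flow and Berezin--Toeplitz estimates, \emph{Amer. J. Math.} 116 (1994), 563--590.

\bibitem{Buchholz} A. Buchholz, Norm of convolution by operator-valued functions on free groups, \emph{Proc. Amer. Math. Soc.} 127 (1999), 1671--1682.

\bibitem{CHZ} G. Cao, L. He and S. Zhang, Compactness of Toeplitz operators on the Bergman space, arXiv:2609.24614.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.

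\bibitem{GV} S. Grudsky and N. Vasilevski, Bergman--Toeplitz operators: radial component influence, \emph{Integral Equations Operator Theory} 40 (2001), 16--33.

\bibitem{Haagerup} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem{Helgason} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., American Mathematical Society, 2008.

\bibitem{KZ} B. Korenblum and K. Zhu, An application of Tauberian theorems to Toeplitz operators, \emph{J. Operator Theory} 33 (1995), 353--361.

\bibitem{LW} Y. Li and Z. Wang, Compact Toeplitz operators via the Berezin transform on radial weighted Bergman spaces, arXiv:2608.23733.

\bibitem{Looi} S. Looi, When the Berezin transform fails to detect compactness: Toeplitz operators with $L^1$ symbols on weighted Bergman spaces, arXiv:2608.09131.

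\bibitem{LooiRadial} S. Looi, Positive Berezin liminf does not imply essential positivity for radial Toeplitz operators on Bergman and Fock spaces, arXiv:2603.10879.

\bibitem{MZ} P. Ma and Z. Zhang, Compact Toeplitz operators and the geometry of fixed-radius averages, arXiv:2610.22893.

\bibitem{MSW} M. Mitkovski, D. Su\'arez and B. D. Wick, The essential norm of operators on $A^p_\alpha(\B_n)$, \emph{Integral Equations Operator Theory} 75 (2013), 197--233.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, On homogeneous polynomials on a complex ball, \emph{Trans. Amer. Math. Soc.} 276 (1983), 107--116.

\bibitem{Suarez} D. Su\'arez, The essential norm of operators in the Toeplitz algebra on $A^p(\B_n)$, \emph{Indiana Univ. Math. J.} 56 (2007), 2185--2232.

\bibitem{UU} A. Unterberger and H. Upmeier, The Berezin transform and invariant differential operators, \emph{Comm. Math. Phys.} 164 (1994), 563--597.

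\bibitem{Zorboska} N. Zorboska, Toeplitz operators with BMO symbols and the Berezin transform, \emph{Int. J. Math. Math. Sci.} 2003, no.~46, 2929--2945.

\end{thebibliography}
\end{document}
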